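\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FO}{\mathrm{FO}^2(<,S,\sim)}
\newcommand{\ACK}{\mathsf{ACKERMANN}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\sh}{sh}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1}\ }

\title{Two-variable logic on data words is decidable\\ over arbitrary linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-variable first-order logic with a linear order, its successor relation, and an equivalence relation is known to be decidable on finite words and on $\omega$-words. We prove that it is decidable over the class of all linear orders, and that the problem is $\ACK$-complete. Arbitrary further relation symbols may be used or, alternatively, counting quantifiers. Decidability also holds over each class of countable orders definable in monadic second-order logic. The main step is an emptiness algorithm for data automata on countable linear orders.
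\end{abstract}

\section{Introduction}

A data word is a linear order in which each position carries a letter from a finite alphabet and a value from an infinite set. Values can only be tested for equality, so they amount to an equivalence relation $\sim$ on positions. Its classes may be pictured as the histories of separate processes, interleaved along one flow of time. The standard logic for these structures is $\FO$, first-order logic with two variables, the order $<$, its immediate-successor relation $S$, and $\sim$.

For \emph{finite} words, Boja\'nczyk, David, Muscholl, Schwentick, and Segoufin proved that satisfiability is decidable and as hard as reachability in vector addition systems. They also proved decidability for $\omega$-words, and undecidability with three variables \cite{BDMSS}. On finite words one may add further binary relations \cite{MPS} or counting quantifiers, but not both \cite{BW}.

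These results do not decide whether a sentence has \emph{some} model, since a sentence can force the order to have limit points or dense parts. For neighbouring logics the passage to arbitrary models has been made. Toru\'nczyk and Zeume handle two linear orders, the second without its successor relation \cite{TZ}. Recently, Michaliszyn and Witkowski treated any number of successor relations, with the orders themselves absent from the language \cite{MW}. Neither result covers $<$, $S$, and $\sim$ together, and to our knowledge satisfiability for $\FO$ over arbitrary linear orders has remained open. We settle it as follows.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.} \emph{Satisfiability of $\FO$ over the class of all linear orders, with arbitrary further relation symbols, is $\ACK$-complete. This also holds with counting quantifiers, if the further symbols are unary. Both problems remain decidable when models must be countable and satisfy a given monadic second-order sentence in $<$ and the unary symbols.}\medskip

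Our method comes from Hirsch and McLean's decision procedure for the temporal logic of two-dimensional spacetime with slower-than-light accessibility \cite{HM}, which builds on work of Hirsch and Reynolds \cite{HR}. They describe a rectangle by its boundary, and show that the realisable boundaries are those `fabricated' by joins, limits, and shuffles. The points of a light-line are mutually inaccessible, so they describe such a line through the limiting behaviour on either side of it.

Now draw a data word in the plane, with time running horizontally and one row for each class. A cut in time is a vertical line whose points are likewise unrelated, and we too describe it by the limiting behaviour of the rows that approach it. However, the \emph{number} of rows with each behaviour matters, so there are infinitely many boundaries. The new ingredient is that limits and shuffles are upward closed in these numbers. Dickson's lemma can then take over the role that finiteness plays in \cite{HM}.

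The argument has five steps.
\begin{enumerate}
\item We define boundaries of data words and the three operations on them, and so the fabricated boundaries. (Section~\ref{sec:boundaries})
\item We build a data word for each fabricated boundary. (Section~\ref{sec:sound})
\item We prove that each countable data word has a fabricated boundary. (Section~\ref{sec:complete})
\item We compute a finite description of the fabricated boundaries by repeated reachability tests. This decides emptiness of data automata. (Section~\ref{sec:procedure})
\item We translate sentences into data automata and prove the lower bound. (Section~\ref{sec:logic})
\end{enumerate}

Several other ideas are borrowed. In one dimension the three operations, and the condensation argument of Section~\ref{sec:complete}, go back to L\"auchli and Leonard \cite{LL}. Data automata, their simulation by counters, and the outline of the translation from logic are from \cite{BDMSS}, and our limits extend the treatment of $\omega$-words given there. Separating neighbouring positions by a colouring follows Bj\"orklund and Schwentick \cite{BS}, and the use of `kings' follows Gr\"adel, Kolaitis, and Vardi \cite{GKV}. Our saturation procedure is in the spirit of Valk and Jantzen \cite{VJ}.

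\section{Preliminaries and data automata}

A \defn{word} is a nonempty, finite or countable, linear order labelled from a finite alphabet. Fix an alphabet and a number $k\geq2$. The \defn{type} of a word is the set of monadic second-order (MSO) sentences of quantifier rank at most $k$ that it satisfies. We write $\A$ for the finite set of types.

\begin{fact}[Rabin \cite{Rabin}, Shelah \cite{Shelah}]\label{fact:mso}
Satisfiability of MSO sentences over words is decidable. From an MSO sentence $\theta$ of rank at most $k$ one can compute an MSO sentence $\theta^+$, over the alphabet $\A$, with the following property. A countable ordered sum $\sum_{i\in I}w_i$ of words satisfies $\theta$ if and only if $I$, with each $i$ labelled by the type of $w_i$, satisfies $\theta^+$. Both algorithms are primitive recursive.
\end{fact}

Thus every word over $\A$ has a \defn{product}, namely the type of any corresponding sum. We write $ab$, $a^\omega$, and $a^{\omega^*}$ for the evident products. For nonempty $B\subseteq\A$, we write $\sh(B)$ for the product of a word on $\Q$, over $B$, in which each member of $B$ occurs densely. By Fact~\ref{fact:mso} these operations are computable. We can also decide whether a type is the product of a word over a given $A\subseteq \A$, and whether this word can be chosen to contain a given letter. Let $\A^1$ be $\A$ together with an identity $1$, the type of the empty order, and put $1^\omega=1$.

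\begin{definition}
A \defn{data word} is a word with an equivalence relation $\sim$ on its positions. Each \defn{class} of $\sim$ is itself a word, and so has a type. A \defn{data automaton} is a pair $(\theta,\chi)$ of MSO sentences. It \defn{accepts} a data word if the underlying word satisfies $\theta$ and every class satisfies $\chi$.
\end{definition}

The automata of \cite{BDMSS} may also relabel their input, which makes no difference to emptiness. When an automaton is given, we take $k$ to bound the ranks of $\theta$ and $\chi$.

A \defn{VASS} (vector addition system with states) is a finite automaton with counters ranging over $\N$. Each transition changes at most one counter, by $\pm1$, and there are no zero tests. An \defn{accepting run} leads from the initial to the final state, with all counters zero at both ends. The size of a VASS is the total number of its states, transitions, and counters.

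Let $F_0(x)=x+1$ and $F_{r+1}(x)=F_r^{x+1}(x)$. The class $\ACK$ consists of the problems decidable in time $F_{p(n)}(p(n))$ for some primitive recursive $p$. Hardness refers to primitive recursive reductions.

\begin{fact}\label{fact:vass}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Whether a VASS has an accepting run is decidable \cite{Mayr} and $\ACK$-hard \cite{CO,Leroux}.
\item There is a constant $c_0$ such that if a VASS of size $n$ with $d$ counters has an accepting run, then it has one of length at most $F_{d+c_0}(n)$ \cite{LS}.
\end{enumerate}
\end{fact}

Part (ii) is used only for the complexity bounds.

\section{Boundaries}\label{sec:boundaries}

A \defn{count} is an element of $\N\cup\{\omega\}$. Counts are added as cardinals.

\begin{definition}
A \defn{boundary} is a pair $(\tau,n)$, where $\tau\in\A$ and $n$ assigns a count to each member of $\A$. The boundary $\partial w$ of a data word $w$ consists of the type of its underlying word and the number of its classes of each type. A \defn{ground boundary} is the boundary of a data word with one position.

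We write $(\tau,n)\sqsubseteq(\tau',n')$ if $\tau=\tau'$, $n\leq n'$ pointwise, and $n$ and $n'$ are $0$ in the same places and $\omega$ in the same places.
\end{definition}

Whether a data automaton accepts $w$ depends only on $\partial w$. The first of our three operations puts two data words side by side and merges some classes in pairs.

\begin{definition}
The boundary $(\tau\tau',n'')$ is a \defn{join} of $(\tau,n)$ and $(\tau',n')$ if there are counts $p(\rho,\rho')$, for $\rho,\rho'\in\A^1$, with $p(1,1)=0$ and, for all $\sigma\in\A$,
\[
n(\sigma)=\sum_{\rho'}p(\sigma,\rho'),\qquad
n'(\sigma)=\sum_{\rho}p(\rho,\sigma),\qquad
n''(\sigma)=\sum_{\rho\rho'=\sigma}p(\rho,\rho').
\]
\end{definition}

For limits we need to describe how a class approaches a cut.

\begin{definition}
A \defn{plan} is a pair $(f,e)$ with $f\in\A$, $e\in\A^1$, $ee=e$, and $fe=f$. Its \defn{value} is $fe^\omega$.

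A \defn{move} is a triple $(a,g,e)$ with $a\in\A$, $g,e\in\A^1$, $ee=e$, and $ge=g$. Its \defn{letter} is $a$. It \defn{leaves} the plan $(ag,e)$, and if $g\neq1$ it \defn{enters} the plan $(g,e)$. The \defn{principal move} of the plan $(f,e)$ is $(f,e,e)$.
\end{definition}

A class with plan $(f,e)$ is waiting for a segment of type $f$, followed by infinitely many of type $e$. The case $e=1$ describes a class that stops short of the cut.

\begin{definition}\label{def:limit}
The boundary $(\tau^\omega,n)$ is a \defn{right limit} of $(\tau,m)$ if there are counts $N(q)$ for the plans $q$, and $c(\mu)$ for the moves $\mu$, satisfying the following.
\begin{enumerate}[label=(L\arabic*)]
\item For each $a$, the count $m(a)$ is the sum of $c(\mu)$ over the moves with letter $a$.
\item For each $\sigma$, the count $n(\sigma)$ is the sum of $N(q)$ over the plans with value $\sigma$.
\item If $N(q)>0$, then $c$ is positive on the principal move of $q$. If $c(\mu)>0$ and $\mu$ enters $q$, then $N(q)>0$.
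\item If $N(q)$ is finite, then $c$ is zero on the nonprincipal moves leaving $q$. On the principal move of $q$ it is at most $N(q)$, and at most the sum of $c(\mu)$ over the moves entering $q$.
\end{enumerate}
\defn{Left limits} are obtained by reversing all products and using $\omega^*$ in place of $\omega$.
\end{definition}

In a shuffle, finitely many classes run densely through the whole word, and the others are fitted in around them. Below, $K(B)$ counts the dense classes whose segments have exactly the types in $B$. Put $\kappa=|\A|(2+2^{|\A|})$.

\begin{definition}\label{def:shuffle}
Let $(\tau_i,m_i)$, for $1\leq i\leq\kappa$, be boundaries, not necessarily distinct, and let $A=\{a\mid m_i(a)>0\text{ for some }i\}$. The boundary $(\sh\{\tau_1,\dots,\tau_\kappa\},n)$ is a \defn{shuffle} of them if there are natural numbers $K(B)$ and $p_i(B,a)$, for $a\in B\subseteq A$, such that the following hold for all $i$, $B$, $a$, and $\sigma$.
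\begin{enumerate}[label=(S\arabic*)]
\item $\sum_a p_i(B,a)\leq K(B)$ and $\sum_B p_i(B,a)\leq m_i(a)$.
\item If $K(B)>0$ and $a\in B$, then $p_j(B,a)>0$ for some $j$.
\item $\sum_{\sh(B)=\sigma}K(B)\leq n(\sigma)$, and if $n(\sigma)>0$ then $\sigma$ is the product of a word over $A$.
\item If $\sum_Bp_i(B,a)<m_i(a)$, then $a$ occurs in a word over $A$ whose product $\rho$ has $n(\rho)=\omega$.
\end{enumerate}
\end{definition}

\begin{definition}
The \defn{fabricated boundaries} form the least set that contains the ground boundaries and is closed under joins, limits, and shuffles.
\end{definition}

Raising a finite positive $N(q)$ preserves (L1), (L3), and (L4). Raising a finite positive $n(\sigma)$ preserves (S1)--(S4). This proves the property on which our algorithm rests.

\begin{lemma}\label{lem:up}
If $b$ is a limit or shuffle of certain boundaries and $b\sqsubseteq b'$, then so is $b'$.
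\end{lemma}

For example, let $\mathtt a$ and $\mathtt b$ be letters. For every $j\geq1$, the word $(\mathtt{ba})^\omega$ splits into $j$ classes $\mathtt b$ and infinitely many classes $\mathtt{ab}$: pair the $i$th $\mathtt a$ with the $(i+j)$th $\mathtt b$.

\section{From fabricated boundaries to data words}\label{sec:sound}

Call a boundary \defn{realised} if it is $\partial w$ for some data word $w$. Ground boundaries are realised by definition. A join of $\partial w$ and $\partial w'$ is realised by concatenating $w$ and $w'$ and then, for all $\rho,\rho'\in\A$, merging $p(\rho,\rho')$ pairs of classes of types $\rho$ and $\rho'$. The other two operations take more work. Here and later, lemmas stated without proof are proved in the appendix.

\begin{lemma}[limits]\label{lem:limit}
Every limit of a realised boundary is realised.
\end{lemma}

\begin{lemma}[shuffles]\label{lem:shuffle}
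Every shuffle of realised boundaries is realised.
\end{lemma}

So the realised boundaries are closed under all three operations, and we have one half of the characterisation.

\begin{lemma}\label{lem:sound}
Every fabricated boundary is realised.
\end{lemma}

\section{From data words to fabricated boundaries}\label{sec:complete}

Fix a data word $w$. A nonempty convex set $X$ of positions is a data word under the restricted structure, and we write $\partial X$ for its boundary. If $X$ is split into an initial and a final part, then $\partial X$ is a join of their boundaries. The next two lemmas say where limits and shuffles are to be found.

\begin{lemma}\label{lem:tail}
Let $X$ be convex with no last element, and let $x\in X$. There are $y,z\in X$ with $x<y<z$ such that the boundary of $\{u\in X\mid u\geq y\}$ is a right limit of $\partial[y,z)$. The dual statement holds for left limits.
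\end{lemma}

\begin{lemma}\label{lem:dense}
Suppose $w$ is partitioned into at least two convex pieces, and the pieces are densely ordered. Then there is a nonempty open interval $J$ of pieces with the following property. If $U\subseteq J$ is nonempty and convex, with no first or last member, then $\partial(\bigcup U)$ is a shuffle of boundaries of pieces.
\end{lemma}

Call a convex set \defn{good} if all its nonempty convex subsets have fabricated boundaries. Singletons are good. By joins, a convex union of two good sets is good. Hence the relation `the closed interval between $x$ and $y$ is good' is an equivalence relation with convex classes. We call these classes \defn{pieces}, and will show that there is only one.

First, each piece is good. Let $X$ be a convex subset of a piece, and let $x\in X$. If $X$ has a last element, then the part of $X$ from $x$ onwards is a good interval. Otherwise, by Lemma~\ref{lem:tail}, the boundary of this part is a join of $\partial[x,y)$ and a limit of $\partial[y,z)$, and both of these intervals are good. The part of $X$ before $x$ is treated dually. So $\partial X$ is fabricated.

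No two pieces are adjacent, since their union would be good. Suppose there is more than one piece. Then the pieces are densely ordered, and we may take $J$ as in Lemma~\ref{lem:dense}. A convex subset of $\bigcup J$ consists of at most two end parts, each lying inside a piece, and possibly a middle part $\bigcup U$, with $U$ as in the lemma. Its boundary is therefore fabricated. So $\bigcup J$ is good, which is impossible because $J$ contains more than one piece.

Thus $w$ is a single piece, and $\partial w$ is fabricated. With Lemma~\ref{lem:sound}, this gives the characterisation.

\begin{lemma}\label{lem:main}
The realised boundaries are exactly the fabricated boundaries.
\end{lemma}

\section{An Ackermannian procedure for fabricated boundaries}\label{sec:procedure}

For a finite set $G$ of boundaries, let $\up G=\{b'\mid b\sqsubseteq b'\text{ for some }b\in G\}$. Let $\langle G\rangle$ be the closure under joins of $\up G$ together with the ground boundaries.

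\begin{lemma}\label{lem:vass}
From $G$ one can construct, primitive recursively, a VASS with $2|\A|$ counters and a set of resting states, whose reachable resting configurations represent exactly the members of $\langle G\rangle$. The state gives the type and the infinite entries, and each finite entry is the sum of two designated counters.
\end{lemma}

The next lemma is a form of the known bounds for Dickson's lemma; compare \cite{FFSS}.

\begin{lemma}\label{lem:dickson}
Let $r\geq2$, $x_0\geq|\A|\,3^{|\A|}$, and $x_{j+1}=F_{r+1}(x_j)$. Let $b_0,\dots,b_{\ell-1}$ be boundaries such that $b_i\not\sqsubseteq b_j$ whenever $i<j$, and the finite entries of $b_j$ are at most $F_r(x_j)$. Then $x_\ell\leq F_{r+|\A|+2}(x_0)$.
\end{lemma}

\begin{theorem}\label{thm:automata}
It is decidable, and in $\ACK$, whether a data automaton accepts some data word.
\end{theorem}

\begin{proof}
Start with $G=\emptyset$, and repeat the following step for as long as possible.
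\begin{quote}
Find a limit or shuffle $b$ of members of $\langle G\rangle$ with $b\notin\up G$, and add $b$ to $G$.
\end{quote}

The step is effective. Run $\kappa$ copies of the VASS of Lemma~\ref{lem:vass}, one after another on disjoint counters. Then guess $b$, using $|\A|$ more counters for its finite entries. Once the types and the infinite entries are fixed, Definitions~\ref{def:limit} and~\ref{def:shuffle} and the condition $b\notin\up G$ are Presburger conditions on the counters. A Presburger-definable set is effectively semilinear \cite{GS}, so a final phase can subtract an arbitrary member of it from the counters. The resulting VASS has $d=(2\kappa+1)|\A|$ counters. It has an accepting run exactly when a suitable $b$ exists, and such a run exhibits $b$. Fact~\ref{fact:vass}(i) applies.

No added boundary is $\sqsubseteq$-above an earlier one, so by Dickson's lemma the procedure stops. By Lemma~\ref{lem:up} and induction, all members of $\langle G\rangle$ are fabricated at every stage. At the end $\langle G\rangle$ is closed under all three operations, so it is the set of fabricated boundaries. By Lemma~\ref{lem:main}, the automaton $(\theta,\chi)$ accepts some data word if and only if there is $(\tau,n)\in\langle G\rangle$ such that $\theta\in\tau$, and $\chi\in\sigma$ whenever $n(\sigma)>0$. One more reachability test decides this.

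For the complexity, let $x_0$ be the maximum of $|\A|\,3^{|\A|}$ and the size of the automaton. Suppose the finite entries in $G$ are at most $x$, where $x\geq x_0$. Then the VASS above has size at most $\pi(x)$, for a fixed primitive recursive function $\pi$. By Fact~\ref{fact:vass}(ii), we need only search runs of length at most $F_{d+c_0}(\pi(x))$. This is at most $F_r(x)$, where $r$ is $d$ plus an absolute constant. The finite entries of the new boundary are bounded by the length of the run.

So Lemma~\ref{lem:dickson} bounds the number of steps, and all finite entries, by $F_{r+|\A|+2}(x_0)$. The running time is primitive recursive in this bound, and $r$, $|\A|$, and $x_0$ are primitive recursive in the input.
\end{proof}

\section{Two-variable logic}\label{sec:logic}

Signatures are relational and include equality. The symbol $<$ denotes a linear order, $S$ its immediate-successor relation (which may be empty), and $\sim$ an equivalence relation. Two elements are \defn{adjacent} if $S$ relates them in either direction. A \defn{monadic counting sentence} is a two-variable sentence that may use the quantifiers $\exists^{\geq j}$, and whose other relation symbols are all unary.

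We reach Theorem~\ref{thm:automata} by three reductions, each of them primitive recursive. The first removes the further relations of higher arity.

\begin{lemma}\label{lem:binary}
From a sentence $\phi$ of $\FO$ one can compute a monadic counting sentence $\phi'$ with the following property. A countable structure for $<$, $S$, $\sim$, and the unary symbols of $\phi$, with at least two elements, expands to a model of $\phi$ if and only if it expands to a model of $\phi'$.
\end{lemma}

Suppose that every letter includes a distinguished bit. A data word is \defn{profiled} if the bit is set at precisely those positions that have an immediate successor in the same class.

\begin{lemma}\label{lem:logic}
From a monadic counting sentence $\phi$, and an MSO sentence $\zeta$ in $<$ and the unary symbols, one can compute a data automaton that accepts some profiled data word if and only if $\phi\wedge\zeta$ has a countable model.
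\end{lemma}

\begin{lemma}\label{lem:profile}
From a data automaton one can compute a second one, which accepts some data word if and only if the first accepts some profiled data word.
\end{lemma}

For the lower bound, the encoding of runs in \cite{BDMSS} is not enough by itself, because an infinite model need not describe a run. We rule such models out.

\begin{lemma}\label{lem:hard}
From a VASS one can compute, primitive recursively, a sentence of $\FO$ with only unary further symbols that is satisfiable if and only if the VASS has an accepting run.
\end{lemma}

\begin{theorem}\label{thm:main}
Satisfiability of $\FO$ over the class of all linear orders, with arbitrary further relation symbols, is $\ACK$-complete. This also holds with counting quantifiers, if the further symbols are unary. Both problems remain decidable when models must be countable and satisfy a given monadic second-order sentence in $<$ and the unary symbols.
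\end{theorem}

\begin{proof}
Models with one element can be checked directly. For the other countable models, apply Lemmas~\ref{lem:binary}, \ref{lem:logic}, and~\ref{lem:profile}, and then Theorem~\ref{thm:automata}. The relation $S$ is first-order definable from $<$, so by the L\"owenheim--Skolem theorem a satisfiable sentence has a countable model. This gives both upper bounds. Hardness follows from Lemma~\ref{lem:hard} and Fact~\ref{fact:vass}(i).
\end{proof}

In particular, both logics are decidable over $\mathbb Z$ and over $\Q$. They are also decidable over all well-orders and over all scattered orders, since these classes are MSO-definable and closed under elementary substructures. Our argument does not apply to a \emph{fixed} uncountable order, and we leave the real line open.

\appendix
\section*{Appendix}

\proofof{Lemma~\ref{lem:limit} (limits)}
Let $\partial v=(\tau,m)$, and let $N$ and $c$ witness that $(\tau^\omega,n)$ is a right limit of it. Left limits are dual. Take the sum $v_1+v_2+\cdots$ of copies of $v$, which has type $\tau^\omega$. By (L1) we can label the classes of each copy with moves, so that $\mu$ labels $c(\mu)$ classes, each having the letter of $\mu$ as its type.

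Create $N(q)$ \emph{tokens} with plan $q$, for each $q$. In round $t$ we give each class of $v_t$ to a different token, whose current plan must be the one that the label leaves. The token then adopts the plan that the label enters, or retires if there is none. At the end, the classes given to each token are merged into one.

Number the pairs (token, $j$), for $j\in\N$, injectively by natural numbers. The \emph{ticket} of a token that has so far received $j$ classes is the number of this pair. The classes whose labels leave $q$ are handed out as follows.
\begin{itemize}
\item Suppose $N(q)=\omega$. In each copy pick one class labelled by the principal move of $q$. For every other class whose label leaves $q$, in any copy, reserve in advance a separate token with initial plan $q$. Leave infinitely many such tokens unreserved. A reserved token waits for its class, and is unreserved afterwards. In each round the picked class goes to the unreserved token with plan $q$ that has the least ticket.
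\item Suppose $N(q)$ is finite. By (L4), the classes in question all carry the principal move, the number of tokens with plan $q$ never falls below $N(q)$, and $N(q)$ tokens suffice for a round. Give the classes to the tokens with the least tickets.
\end{itemize}

By (L3), a token that has not retired has a plan $q$ with $N(q)>0$, and in every round some token with plan $q$ is chosen by ticket. Each ticket is chosen at most once. So a token that has not retired always receives another class eventually.

All moves of a token after its first are principal. If its first move is $(a,g,e)$, then it receives a class of type $a$, then one of type $g$ unless $g=1$, and then infinitely many of type $e$ unless $e=1$. The merged class has type $age^\omega$, which is the value of the token's initial plan. By (L2), the resulting data word has boundary $(\tau^\omega,n)$. \qed

\proofof{Lemma~\ref{lem:shuffle} (shuffles)}
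Use the notation of Definition~\ref{def:shuffle}, and let $\partial w_i=(\tau_i,m_i)$. For each $B$, prepare $K(B)$ initially empty \emph{dense classes}. For each $i$, use (S1) to choose pairwise disjoint sets $Z_i(B,a)$, each consisting of $p_i(B,a)$ classes of $w_i$ of type $a$.

An \emph{allocation} for $i$ is an injection from the union of these sets to the dense classes that sends each $Z_i(B,a)$ into those prepared for $B$. Allocations exist by (S1), and there are finitely many. If $p_i(B,a)>0$, then each dense class for $B$ receives a class of type $a$ under some allocation for $i$.

Partition $\Q$ into dense sets $Q(i,\alpha,j)$, where $\alpha$ is an allocation for $i$ and $j\in\N$. Put a copy of $w_i$ at each point of $Q(i,\alpha,j)$, and say that this copy is in \emph{layer} $j$. The sum of the copies has type $\sh\{\tau_1,\dots,\tau_\kappa\}$. Call the classes of the copies \emph{slots}. Hand out slots to the dense classes according to $\alpha$, and call the remaining slots \emph{vacant}.

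Now list, in a sequence of length at most $\omega$, the following tasks.
\begin{itemize}
\item For each $\sigma$, there are $n(\sigma)-\sum_{\sh(B)=\sigma}K(B)$ tasks of creating a class of type $\sigma$.
\item For each vacant slot, there is the task of filling it.
\end{itemize}
We perform the $j$th task, for $j\geq1$, as follows. For a task of the first kind, use (S3) to choose a word $u$ over $A$ with product $\sigma$. For a task of the second kind, do nothing if the slot is no longer vacant. Otherwise let $a$ be its type. Use (S4) to choose a word $u$ over $A$ that contains $a$ and has a product $\rho$ with $n(\rho)=\omega$. Send one occurrence of $a$ in $u$ to the slot.

In either case, send the remaining positions of $u$ to slots of the corresponding types in layer $j$, so that all positions of $u$ go to different copies and in the right order. Avoid the finitely many slots named in earlier tasks. This is possible because, for each member of $A$, the copies in layer $j$ having a slot of that type are dense. The chosen slots form a new class. Any of them that belonged to a dense class is removed from it.

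No new class is disturbed by a later task, and in the end no slot is vacant. The dense classes keep all their slots in layer $0$. So, by (S2), a dense class for $B$ consists of slots with types in $B$, each type occurring densely, and it has type $\sh(B)$. The dense classes and the tasks of the first kind provide exactly $n(\sigma)$ classes of each type $\sigma$. Tasks of the second kind only add to counts that are already infinite. \qed

\proofof{Lemma~\ref{lem:tail}}
Take a sequence $x<x_0<x_1<\cdots$ cofinal in $X$, and let $T_s=\{u\in X\mid u\geq x_s\}$. There are only countably many classes. By Ramsey's theorem and diagonalisation, we may pass to a subsequence with these two properties.
\begin{itemize}
\item All the intervals $[x_s,x_t)$, for $s<t$, have the same type $\tau$.
\item For each class $C$ there are $s_C\in\N$ and $e_C\in\A^1$ such that $C\cap[x_s,x_t)$ has type $e_C$ whenever $s_C\leq s<t$.
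\end{itemize}
Each $e_C$ is necessarily idempotent. For fixed $s$, the type of $C\cap[x_s,x_t)$ is the same for all $t>\max(s,s_C)$; call it $f$. Then $fe_C=f$, and $C\cap T_s$ has type $fe_C^\omega$. If $C$ meets $T_s$, then $f\neq1$, and we call $(f,e_C)$ the plan of $C$ at $x_s$. Plans are unaffected by passing to a further subsequence.

Let $N_s(q)$ be the number of classes with plan $q$ at $x_s$. Passing to a subsequence again, we may assume that for each $q$ the sequence $N_s(q)$ is either constant, or finite, positive, and increasing. Put $N=N_0$. Choose $t\geq1$ to exceed $s_C$
\begin{itemize}
\item for every class $C$ whose plan $q$ at $x_0$ has $N(q)$ finite, and
\item for at least one class $C$ with plan $q$ at $x_0$, for each $q$ with $N(q)=\omega$.
\end{itemize}
These are finitely many requirements. We take $y=x_0$ and $z=x_t$.

Each class $C$ meeting $[y,z)$ \emph{makes} a move $(a,g,e_C)$. Here $a$ is the type of $C\cap[y,z)$, and $(g,e_C)$ is the plan of $C$ at $z$, with $g=1$ if $C$ misses $T_t$. This move leaves the plan of $C$ at $y$. If $C$ meets $T_0$ and $s_C<t$, then $C$ meets $[y,z)$ and its move is principal. Let $c(\mu)$ be the number of classes making the move $\mu$.

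The set $T_0$ has type $\tau^\omega$, and (L1) and (L2) hold for $\partial[y,z)$ and $\partial T_0$. The first half of (L3) holds by the choice of $t$. The second half holds because $N_t(q)>0$ implies $N_0(q)>0$.

For (L4), let $N(q)$ be finite. All classes with plan $q$ at $y$ make the principal move, which is therefore made exactly $N(q)$ times, and no other move leaving $q$ is made. A class that misses $[y,z)$ has the same plan at $y$ and at $z$, so this plan is not $q$. Hence every class with plan $q$ at $z$ made a move entering $q$. There are $N_t(q)\geq N(q)$ such classes. \qed

\proofof{Lemma~\ref{lem:dense}}
A \emph{segment} is a nonempty intersection of a class with a piece. Call a type $a$ \emph{common} in a set of pieces if infinitely many classes have a segment of type $a$ there. Choose a nonempty open interval $J$ of pieces in which as few types as possible are common. The same types are then common in every nonempty open subinterval. Let $\mathcal C$ be the set of classes that have a segment in $J$ whose type is not common. This set is finite.

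For a piece $X$, write $\partial X=(\tau_X,m_X)$. The \emph{shape} of $X$ consists of $\tau_X$, the set $\{a\mid m_X(a)>0\}$, and the type of $C\cap X$ for each $C\in\mathcal C$. There are finitely many shapes. Shrink $J$ to a subinterval containing as few shapes as possible, keeping $\mathcal C$ fixed. Every shape that occurs in $J$ now occurs densely in $J$.

Let $U$ be as in the statement, let $\partial(\bigcup U)=(\tau,n)$, and let $A$ be the set of types of segments in $U$. Then $\tau=\sh\{\tau_X\mid X\in U\}$. For $C\in\mathcal C$, let $B_C$ be the set of types of its segments in $U$. If $B_C$ is nonempty, then $C\cap\bigcup U$ has type $\sh(B_C)$. For nonempty $B$, let $K(B)$ be the number of $C\in\mathcal C$ with $B_C=B$. Let $p_X(B,a)$ be the number of these for which $C\cap X$ has type $a$.

Condition (S1) holds for every $X\in U$, and (S3) is immediate. For (S4), suppose $\sum_Bp_X(B,a)<m_X(a)$. Then a class outside $\mathcal C$ has a segment of type $a$ in $X$, so $a$ is common in $U$. Among the infinitely many classes with such a segment in $U$, infinitely many have the same type $\rho$ in $\bigcup U$. Thus $n(\rho)=\omega$, and any one of these classes displays $\rho$ as the product of a word over $A$ containing $a$.

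Finally, select from $U$ one piece of each type $\tau_X$ that occurs, one with $m_X(a)>0$ for each $a\in A$, and one with $p_X(B,a)>0$ for each pair with $K(B)>0$ and $a\in B$. At most $\kappa$ pieces are selected. They determine the same $\tau$ and the same $A$, and they satisfy (S2). So $(\tau,n)$ is a shuffle of their boundaries. \qed

\proofof{Lemma~\ref{lem:vass}}
An iterated join is specified by grouping the classes of its factors, with at most one class from each factor in a group. It can therefore be carried out from left to right, adding one factor at a time.

The VASS has a \emph{main} and a \emph{buffer} counter for each type. A resting state records the current type $\tau$ and the set $\Omega=\{\sigma\mid n(\sigma)=\omega\}$. For $\sigma\notin\Omega$, the entry $n(\sigma)$ is the sum of the two counters for $\sigma$. While resting, the VASS may move units from a buffer to its main counter. It may also change the counters for members of $\Omega$ at will. It begins with type $1$ and all entries zero, in a state that does not count as resting, and immediately performs a join.

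To join with a further factor $(\tau',n')$, the VASS chooses a ground boundary equal to that factor, or a member of $G$ below it. It also chooses the set $I$ of pairs $(\rho,\rho')\neq(1,1)$ for which $p(\rho,\rho')$ is to be infinite. It checks that, apart from $1$, the first coordinates of $I$ form $\Omega$ and the second coordinates form $\{\sigma\mid n'(\sigma)=\omega\}$. The new type will be $\tau\tau'$, and the new $\Omega$ will be $\{\rho\rho'\mid(\rho,\rho')\in I\}$.

Then, for each $(\rho,\rho')\notin I$ with $\rho'\neq1$, it repeats the following some number $p(\rho,\rho')$ of times: decrement the main counter for $\rho$ if $\rho\in\A\setminus\Omega$, and increment the buffer for $\rho\rho'$. When $n'(\rho')$ is finite, the total number of repetitions for $\rho'$ has to be zero, or exactly one, or at least a constant read from $G$. The finite control can enforce this.

Each finite $p(\rho,1)$ is whatever remains of the old contents of the counters for $\rho$. For $\rho\in\Omega$, this is an arbitrary number set while resting.

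Main counters are not refilled during a join, so no class is merged twice, and every run computes joins. Conversely, every join is computed by a run that first empties the buffers. No zero test is needed. \qed

\proofof{Lemma~\ref{lem:dickson}}
A \emph{cell of dimension $e$} is a set of boundaries given by fixing the type and all but $e$ of the entries, and letting those $e$ entries range over the positive integers. Initially, cover all boundaries by at most $x_0$ cells, one for each type and each pattern of zero and infinite entries.

At step $j$, choose a cell of the cover that contains $b_j$, and let $e$ be its dimension. Any later $b_i$ in this cell is smaller than $b_j$ in one of the free entries. So we may replace the cell by at most $eF_r(x_j)$ cells of dimension $e-1$, and still cover all later terms.

Record the numbers of cells of dimensions $|\A|,\dots,0$ as a vector. These vectors decrease lexicographically. After $j$ steps their entries are at most $x_j$, because $x+|\A|F_r(x)\leq F_{r+1}(x)$ for $x\geq x_0$.

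It remains to prove the following claim, and to apply it with $s=r+1$ and $e=|\A|+1$. If a lexicographically decreasing sequence in $\N^e$ has length $L$, and the entries of its $j$th term (counting from $0$) are at most $F_s^j(x)$, then $F_s^L(x)\leq F_{s+e}(x)$.

For $e=0$ we have $L\leq1$. A sequence in $\N^{e+1}$ splits into at most $x+1$ stretches with constant first entry. By induction, each stretch takes the current bound $y$ to at most $F_{s+e}(y)$. So $F_s^L(x)\leq F_{s+e}^{x+1}(x)=F_{s+e+1}(x)$. \qed

\proofof{Lemma~\ref{lem:binary}}
By adding unary symbols we may put $\phi$ in Scott normal form \cite{GKV},
\[
\forall x\forall y\,(x\neq y\to\alpha)\wedge\bigwedge_{i=1}^{\ell}\forall x\exists y\,(x\neq y\wedge\beta_i),
\]
with $\ell\geq1$ and with $\alpha$ and the $\beta_i$ quantifier-free. A 1-type or 2-type is a complete atomic description of one element, or of an ordered pair of distinct elements. A 2-type is \emph{allowed} if it satisfies $\alpha(x,y)\wedge\alpha(y,x)$. Call $y$ a \emph{candidate} for $x$ and $t$ if $y\neq x$, and the 1-types of $x$ and $y$ and the relations $<$, $S$, $\sim$ between them are as the 2-type $t$ prescribes.

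The unary symbols of $\phi'$ give each element the following data: a 1-type, consistent with the unary symbols of $\phi$; a \emph{name} from a finite set to be bounded below; a set of \emph{claims} $(t,\nu)$, with $t$ allowed and $\nu$ a name; and a set of at most $\ell$ allowed 2-types, its \emph{requests}. A claim $(t,\nu)$ of $x$ \emph{fixes} $(x,y)$ to $t$, and $(y,x)$ to the converse of $t$, for every candidate $y$ for $x$ and $t$ that is named $\nu$. The sentence $\phi'$ says the following.
\begin{enumerate}[label=(\alph*)]
\item Whenever $y\neq x$, the element $y$ is a candidate for $x$ and some allowed 2-type.
\item No pair is fixed to two different 2-types.
\item For each $x$ and $i$, some pair $(x,y)$ is fixed to a 2-type satisfying $\beta_i$, or $x$ has a request satisfying $\beta_i$.
\item Each request $t$ of $x$ has at least $2\ell$ candidates $y$ for which $(x,y)$ is not fixed.
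\end{enumerate}

Suppose $\phi'$ holds. For each request choose $2\ell$ unordered pairs $\{x,y\}$ as in (d). A pair is chosen for at most $2\ell$ requests, so any $j$ requests have at least $j$ pairs between them. Hall's theorem for arbitrary families of finite sets \cite{Hall} assigns distinct pairs to all requests. Give these pairs the requested 2-types, give fixed pairs their 2-types, and use (a) for the rest. The result satisfies $\phi$.

Conversely, take a model of $\phi$ and choose witnesses, so that each element \emph{needs} at most $\ell$ others. Put $h=4\ell$. We define two sorts of \emph{kings}.
\begin{itemize}
\item An element is a king of its class if, on its left or on its right, there are fewer than $h$ elements of its 1-type in that class. A class has at most $h$ such elements for each 1-type and side.
\item An element $y$ is a global king if, for some class $D$ not containing $y$, there are fewer than $h$ elements of its 1-type outside $D$ on its left, or fewer than $h$ on its right.
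\end{itemize}
There are at most $2h$ global kings for each 1-type and side. To see this for the right side, let $Y$ be a finite set of them, and let $D$ be the class given for the least member of $Y$. Then $|Y\setminus D|\leq h$. The class given for the least member of $Y\cap D$, if there is one, differs from $D$. So $|Y\cap D|\leq h$ as well.

Enlarge each set of kings by repeatedly adding any element that is needed by more than $\ell$ of its members. For the kings of a class, work within that class. Each addition reduces the number of pairs consisting of a king and a non-king it needs. So each set grows by a factor of at most $\ell+1$. With a computably bounded number of names, we can now give each king of a class a name unique in that class, and each global king a name unique in the model.

The kings \emph{relevant} to a pair $(x,y)$ are those of its class if $x\sim y$, and the global kings otherwise. Let $x$ claim the true 2-type of $(x,y)$, with the name of $y$, in two cases: if $y$ is adjacent to $x$, and if $y$ is a relevant king and one of $x,y$ needs the other. Each claim fixes only the intended pair, and to its true 2-type. If $x$ needs $y$ and the pair is not fixed, let $x$ request its 2-type. Then (a), (b), and (c) hold.

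For (d), consider such a request. Neither $x$ nor $y$ is a relevant king, and they are not adjacent. Hence there are at least $h$ candidates $z$ beyond $y$, on the side away from $x$. If $(x,z)$ is fixed, then $z$ is a relevant king, and either $x$ needs $z$ or $z$ needs $x$. Each case occurs at most $\ell$ times. This leaves at least $2\ell$ candidates. \qed

\proofof{Lemma~\ref{lem:logic}}
Write all quantifiers of $\phi$ as $\exists^{\geq j}$ with $j\leq h$, where $h\geq1$. Throughout this proof, numbers of positions are truncated at $h$.

The letter at a position $x$ asserts a \emph{kind}, that is, a truth value for each subformula with at most one free variable. For every kind, it also asserts how many positions of that kind stand to $x$ in each possible combination of $<$, $S$, and $\sim$. We admit only letters whose kind respects the connectives, agrees with these numbers, and makes $\phi$ true. If all the numbers are correct then, by induction on subformulas, so are the kinds. The automaton $(\theta,\chi)$ has $\zeta$ as a conjunct of $\theta$, and must check the numbers.

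Using the profile bits, $\theta$ can check the numbers of adjacent positions, and $\chi$ can check those of nonadjacent positions in the class of $x$. By symmetry, it remains to treat the following. Let $P$ be the set of positions of one kind, and let $P_x$ consist of its members that lie to the right of $x$ and are not adjacent to $x$. We must count the members of $P_x$ outside the class of $x$.

For this purpose the letters carry a \emph{colour}, and $\chi$ requires it to be constant on classes. There is a separate colouring for each kind and side. It has two shared colours and $h+1$ private colours. A private colour is used by at most one class. To enforce this, $\chi$ demands a flagged position in each class of that colour, and $\theta$ allows at most one flagged position of that colour. We let $\theta$ also require:
\begin{itemize}
\item[$(*)$] if $x$ has a shared colour, then the number of members of $P_x$ coloured differently from $x$ equals the number of all members of $P_x$.
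\end{itemize}
Whether the colour of $x$ is private or shared, the number we want now equals the number of members of $P_x$ coloured differently from $x$. This can be checked by $\theta$.

Finally, a colouring satisfying $(*)$ always exists. Let $P_0$ be the set of members of $P$ with fewer than $h$ members of $P$ to their right. It has at most $h$ elements, and we give their classes private colours. If $|P_0|=h$ or $P_0=P$, then $(*)$ holds however the shared colours are assigned. Otherwise $P\setminus P_0$ has no last element. If some class is cofinal in it, give that class a private colour. If none is, choose a cofinal sequence in $P\setminus P_0$ from distinct classes not yet coloured, and give these classes the shared colours alternately. Assign shared colours to all other classes. Now if $x$ has a shared colour, then either $P_x\subseteq P_0$, or $P_x$ has infinitely many members coloured differently from $x$. \qed

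\proofof{Lemma~\ref{lem:profile}}
A \emph{streak} is a word with finitely many positions between any two, in which the bit is set at exactly the positions that are not last. By Fact~\ref{fact:mso}, we can compute the set of types of streaks.

Let $(\theta,\chi)$ be the given automaton. A letter of the new automaton consists of the type of a streak and two colours, $\mathrm{in}$ and $\mathrm{out}$, from $\{0,1,2\}$. Say that $x$ \emph{touches} $y$ if $y$ is the successor of $x$, the type at $x$ has a last position, and the type at $y$ has a first position. The first sentence of the new automaton is $\theta^+$, together with the requirement that $\mathrm{out}(x)\neq\mathrm{in}(y)$ whenever $x$ touches $y$. The second is $\chi^+$, together with the requirement that $\mathrm{out}(x)=\mathrm{in}(y)$ whenever $y$ is the next position after $x$ in their class.

In a data word accepted by the new automaton, touching positions lie in different classes. Replace each position by a streak of its type, lying wholly in the class of that position. The result is profiled, and $(\theta,\chi)$ accepts it.

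Conversely, take a profiled data word accepted by $(\theta,\chi)$. Identify adjacent positions that lie in the same class, and take the transitive closure. This contracts streaks to single positions, which we label by their types. Touching positions then lie in different classes. Each unknown $\mathrm{in}(x)$ or $\mathrm{out}(x)$ occurs in at most one required equation and at most one required inequation. After identifying equated unknowns, the inequations form a graph with no loops and with degree at most two. So three colours suffice. \qed

\proofof{Lemma~\ref{lem:hard}}
Let the VASS $V$ have size $n$ and $d$ counters. We first replace it by an equivalent VASS with no infinite runs, using weak computation in the manner of Mayr and Meyer \cite{MM}.

Take new counters $x,z,y_1,y_2,\dots$. Let $P_0$ be the program that increments $x$. Let $P_{r+1}$ be the following program, in which each loop is repeated any number of times.
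\begin{enumerate}
\item Increment $y_{r+1}$.
\item Loop: decrement $x$, and increment $y_{r+1}$ and $z$.
\item Loop: decrement $z$ and increment $x$.
\item Loop: decrement $y_{r+1}$ and run $P_r$.
\end{enumerate}
Each loop decrements a counter that its body never increments, so by induction $P_r$ has no infinite run. If the other new counters start at zero and all loops are run to exhaustion, then $P_r$ replaces $x$ by $F_r(x)$.

The new VASS sets $x$ to $n$ and runs $P_{d+c_0}$. It then simulates $V$, decrementing $x$ at each step. From the final state of $V$ it may drain the new counters and then enter a fresh final state, which has no outgoing transitions. It has no infinite run. By Fact~\ref{fact:vass}(ii), it has an accepting run exactly when $V$ does.

Our sentence labels each position with one transition of the new VASS, and says the following.
\begin{itemize}
\item There is a first position, and its transition leaves the initial state.
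\item A position whose transition enters the final state is last. Every other position has a successor, whose transition starts in the state just entered.
\item Each increment has a later decrement of the same counter in its class. Each decrement has an earlier increment of the same counter in its class.
\item No class contains two increments or two decrements.
\end{itemize}
Two variables suffice for all of this, and an accepting run gives a model.

Conversely, in any model, follow successors from the first position. The positions reached form an initial segment. They describe a run, because distinct decrements have distinct earlier increments. This run is finite, so it ends in the final state and exhausts the model. Increments and decrements are paired off, so all counters end at zero. \qed

\end{document}
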